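\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[authoryear]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ind}{\mathbf{1}}

\begin{document}
\title{The Threshold for Root-$nT$ Inference\\ in Sparse Hawkes Networks with Common Drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the global parameters of a Hawkes process with covariates, in which $n$ actors interact along an unknown sparse network and are observed until time $T$. Fuchs-Kreiss, Mammen and Polonik obtained asymptotic normality at the rate $(nT)^{-1/2}$ when $T$ exceeds $n^3$ by logarithmic factors. We show that, for bounded in-degree, $n=o(T)$ suffices, and that the rate persists for $n=O(T)$. This holds under an excitation condition, which we verify for non-stationary covariates with common drivers. A lower bound shows that no estimator attains the rate in larger networks. There the minimax error is $1/T$ up to logarithmic factors.
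\end{abstract}

\section{Introduction}

This paper determines how large a Hawkes network may be, compared with the observation time, if its global parameters are to be estimated at the parametric rate. These parameters describe the covariate effects and the shape of the excitation. All actors share them, so one hopes for an error of order $(nT)^{-1/2}$. However, every actor also has local parameters. These can only be learned at the rate $T^{-1/2}$, and their errors need not average out.

The model is due to \citet{FMP}, henceforth FMP. Their Theorem 3.6 gives asymptotic normality at the fast rate for a de-biased Lasso. Its growth condition amounts to
\begin{equation}\label{eq:old}
n^3s_n^4\log^{16}(nT)/T\to0,
\end{equation}
where $s_n$ is of the order of one plus the average in-degree. FMP leave open whether such a restriction is intrinsic. A heuristic in their Appendix D points to $n/T\to0$, while the analogy with sparse regression suggests $(\log n)/T\to0$. We show that the boundary lies at $n\asymp T$.

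{\em The model:} We observe a multivariate counting process $N=(N_1,\dots,N_n)$ on $[0,T]$, without earlier events, and covariates $X_1,\dots,X_n$. The covariates are predictable for a complete right-continuous filtration $(\cF_t)$, and their law is unknown. For known non-negative functions $\nu_0$ and $g$, and $\theta=(\beta,\gamma)\in\Theta\subset\IR^p\times\IR$, put
\begin{gather*}
\nu_i(t;\beta):=\nu_0(X_i(t);\beta),\qquad Z_j(t;\gamma):=\int_0^{t-}g(t-r;\gamma)\,dN_j(r),\\
\Psi_i(t;C,\alpha,\theta):=\alpha_i\nu_i(t;\beta)+\sum_{j=1}^nC_{ij}Z_j(t;\gamma).
\end{gather*}
The intensity of $N_i$ is $\lambda_i=\Psi_i(\cdot;C^*,\alpha^*,\theta^*)$, where $C^*$ and $\alpha^*$ are non-negative. The in-degree of $i$ is the number of non-zero entries in the row $C^*_{i\cdot}$.

{\em Contributions:}
\begin{itemize}
\item We construct an estimator that is asymptotically normal at the rate $(nT)^{-1/2}$ if the in-degrees are bounded and $n/T\to0$. No logarithm is lost, and the rate still holds for $n=O(T)$. For growing degrees, up to $s_n=T^{1/7}$, the condition $n\log T/T\to0$ suffices (Theorem \ref{thm:main}).
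\item For $n$ far beyond $T$ we obtain the error $1/T$, up to logarithms and sparsity factors (Theorem \ref{thm:second}).
\item No estimator has worst-case error of smaller order than $(nT)^{-1/2}+T^{-1}$, even if all in-degrees are at most one (Theorem \ref{thm:lower}). So the fast rate is attainable if and only if $n=O(T)$.
\end{itemize}
We keep the first stage of FMP and replace their de-biasing step. Their conditions (B2)--(B4) on an approximate inverse Hessian give way to a condition (E) on the process itself. It is not implied by theirs, but it can be checked from primitive assumptions.

{\em Discussion of related literature.} Lasso theory for Hawkes processes was developed by \citet{HRR}, and tests for single edges by \citet{WKS}. Recent work on network recovery includes \citet{Link} and \citet{BLM}. For a parameter shared by a growing number of actors, we know of no improvement on \eqref{eq:old}. In likelihood models for panels with finitely many parameters per unit, \citet{BJW} reach $n=o(T^q)$ for any $q$. Our lower bound shows that one hidden edge per actor rules this out here.

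Several ideas are borrowed. De-biasing with nearly orthogonal weights goes back to \citet{ZZ} and \citet{vdG}, and predictable versions to \citet{DMST} and \citet{DJM}. Our barrier and exponential potentials follow the online vector balancing of \citet{BS}. Condition (E) is a block martingale small-ball condition in the sense of \citet{Sim}. Stopping at a prescribed information level is due to \citet{LS}, and Version B below resembles the Kaczmarz iteration \citep{SV}. The lower bound multiplies two undetectable effects, as in \citet{Rob} and \citet{CG}, and uses a soft-covering argument \citep{Wy}.

Section \ref{sec:est} defines the estimators, Section \ref{sec:res} states the results, and Section \ref{sec:con} lists what remains open. All proofs are in the appendix.

Throughout, $n,T\to\infty$ with $\log n\le T^{1/8}$, and $\ell:=\log(nT)$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the sum of absolute entries, and $dM_i:=dN_i-\lambda_i\,dt$. Dots denote derivatives in $\beta$ or $\gamma$. Integrals over time without an integrator are Lebesgue integrals. The symbols $\lesssim,\gtrsim$ hide positive constants that do not depend on $n$, $T$ or the actor, and w.h.p.\ means with probability tending to one.

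\section{Estimation}\label{sec:est}

\textbf{Estimation Task:} \emph{Estimate $\theta^*$ from $(N,X)$, treating $C^*$, $\alpha^*$ and the law of $X$ as unknown.}

We may assume that $T$ is a multiple of $4(p+1)$. Split $(0,T]$ into consecutive quarters $W_1,\dots,W_4$, and into blocks $I_k:=(k,k+1]$. A pilot estimator $(\check C,\check\alpha,\check\theta)$ is computed on $W_1$. We then correct $\check\theta$ by a weighted integral of residuals. The resulting bias is the pilot error times the integral of the weights against the nuisance regressors. So we need predictable weights that keep these integrals small.

\subsection{Balancing Weights}

A \emph{run} takes a predictable target $y$, predictable regressors $x_1,x_2,\dots$, and a convex potential $\phi_r$ for each $x_r$. It produces weights $H$ on a window of consecutive blocks. The \emph{imbalances} $B_r$ satisfy $dB_r=Hx_r\,dt$ and start from zero unless stated otherwise. For $t\in I_k$ set
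\begin{equation}\label{eq:run}
e:=y-\sum_r\phi_r'(B_r(k))x_r,\qquad Q:=\sum_r\phi_r''(B_r(k))x_r^2,\qquad H:=\frac{e}{3(1+e^2+Q)}.
\end{equation}
We use the \emph{quadratic} potential with gain $\eta$, the \emph{exponential} potential, and the \emph{barrier} with radius $\rho$. In this order, they are
\[
\frac{\eta b^2}{2},\qquad \frac Tn\Big(\cosh\frac{b}{\ell\sqrt T}-1\Big),\qquad \frac{b^2}{\rho^2-b^2}\quad(|b|<\rho).
\]

\subsection{De-biasing by Balancing}

Given a current estimate $\theta\in\Theta$, evaluate $\nu_i$, $Z_j$ and their derivatives at $\theta$. Put
\[
y_i:=(\check\alpha_i\dot\nu_i^\top,\ \check C_{i\cdot}\dot Z)^\top\in\IR^{p+1},\qquad dR_i:=dN_i-\Psi_i(t;\check C,\check\alpha,\theta)\,dt .
\]
Weights $H_i=(H_{i1},\dots,H_{i,p+1})^\top$ define the update
\begin{equation}\label{eq:update}
\theta^+:=\theta+J^{-1}\frac1{nT}\sum_i\int H_i\,dR_i,\qquad J:=\frac1{nT}\sum_i\int H_iy_i^\top .
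\end{equation}
Inverses that do not exist are read as zero.

Fix a small constant $\tau>0$. The \emph{score weights} on a window are built by cutting it into $p+1$ equal parts. On the $l$-th part, $H_{il}$ is the run with target $y_{il}$ and regressors $Z_1,\dots,Z_n$, $\nu_i$ and $y_{il'}$, $l'\ne l$. The regressors other than the $Z_j$ get quadratic potentials with a common gain $\eta$. We set $H_{il}=0$ outside this part, and also after the first time at which $\sum_i\int H_{il}^2\,dN_i\ge\tau nT$.

Let $\epsilon_n$ be the accuracy of the pilot, see (P) below. There are three stages.
\begin{enumerate}
\item Compute the pilot on $W_1$.
\item Take $\theta=\check\theta$. Use the score weights on $W_2$, with exponential potentials for the $Z_j$ and $\eta=(T\epsilon_n^2\ell^2)^{-1}$. Call the outcome of \eqref{eq:update} $(\tilde\theta,\tilde J)$.
\item Let $\theta$ be the projection of $\tilde\theta$ onto $\Theta$. Use the score weights on $W_3$ with $\eta=1$, where actor $i$ gives $Z_j$ a barrier of radius $\rho_{ij}$. Continue the weights on $W_4$, and call the outcome of \eqref{eq:update} $(\hat\theta,\hat J)$.
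\end{enumerate}
The radii and the continuation come in two versions.

{\bf Version A}, for in-degrees at most $s$. Before Stage 2, keep only the $s$ largest entries in each row of $\check C$. This at most doubles $\|\check C-C^*\|_1$.

On $W_2$, with $\theta=\check\theta$ and the potentials of Stage 2, let $H^{(ij)}$ be the \emph{screening run}. Its target is $Z_j$, and its regressors are $(Z_{j'})_{j'\neq j}$, $\nu_i$ and the entries of $y_i$. Put
\[
\tilde\delta_{ij}:=\frac{\int H^{(ij)}dR_i}{\int H^{(ij)}Z_j},\qquad v_{ij}:=1+T\tilde\delta_{ij}^2,\qquad v_i:=\sum_jv_{ij},\qquad \rho_{ij}:=\sqrt{v_i/v_{ij}} .
\]
Thus an entry that the pilot seems to have misjudged gets a narrow barrier. This is what removes the logarithms. In Stage 3, discard the $\lceil\tau n\rceil$ actors with the largest $v_i$ by setting their weights to zero.

On $W_4$ let $G_i$ be the run with target $\sqrt n\,\nu_i$. Its regressors are the $Z_j$, with barriers of radii $\rho_{ij}$, and the entries of $y_i$, with gain $\sqrt n/T$. Stop it when $\sqrt n\int G_i\nu_i=\tau T$. On $W_4$ set
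\[
H_i:=-\frac{\sqrt n}{\tau T}\Big(\int_{W_3}H_i\nu_i\Big)G_i .
\]

{\bf Version B}, for arbitrary in-degrees. Take $\rho_{ij}=\sqrt n$. On $W_4$ let $H_{il}$ be the run with target $0$ and regressors $x=(\sqrt n\,\nu_i,Z_1,\dots,Z_n)^\top$. All potentials are quadratic with gain $1/m$, where $m:=\sqrt{nT/\log T}$. The run starts from $B=\int_{W_3}H_{il}x$.

\section{Results}\label{sec:res}

\textbf{Assumption (A)} \emph{The set $\Theta$ is compact and convex. There are constants $K\ge1$ and $a_0<1$ such that, for all $i$,
\[
K^{-1}\le\alpha_i^*\le K,\qquad \|C^*_{i\cdot}\|_1\le K,\qquad \|C^*_{i\cdot}\|_1\int_0^\infty g(u;\gamma^*)\,du\le a_0 .
\]
On $\Theta$, the functions $\nu_i$ and $g$ are twice continuously differentiable in the parameter. They and these derivatives are bounded by $K$. Moreover, $\nu_i\ge K^{-1}$, and $g(u;\gamma)=0$ for $u>K$.}

\textbf{Assumption (P)} \emph{The pilot has $\check\theta\in\Theta$, $0\le\check\alpha_i\le K$, $\check C_{ij}\ge0$ and $\|\check C_{i\cdot}\|_1\le K$. For a known sequence $\epsilon_n\ge\ell/\sqrt T$ with $\epsilon_n\ell\to0$,}
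\begin{equation}\label{eq:pilot}
\|\check\theta-\theta^*\|+\tfrac1n\|\check\alpha-\alpha^*\|_1+\tfrac1n\|\check C-C^*\|_1=O_P(\epsilon_n).
\end{equation}
By Proposition 3.3 of FMP, their Lasso satisfies \eqref{eq:pilot} with $\epsilon_n=s_n\ell^3/\sqrt T$, provided that their (A1)--(A3) hold and their compatibility constant is bounded below w.h.p.

For $a\in\IR$, $b\in\IR^p$, $d,d'\in\IR^n$ and any $\gamma$ occurring in $\Theta$, let
\begin{equation}\label{eq:F}
F_i(t):=a\,\nu_i(t;\beta^*)+b^\top\dot\nu_i(t;\beta^*)+d^\top Z(t;\gamma)+d'^\top\dot Z(t;\gamma).
\end{equation}

\textbf{Assumption (E)} \emph{There are $\kappa\in(0,1]$ and sets $\mathcal I_\beta,\mathcal I_\gamma$, each of at least $\kappa n$ actors, with the following properties. For $i\in\mathcal I_\gamma$ we have $\|C^*_{i\cdot}\|\ge\kappa$. Outside an event of probability at most $1/T$,
\[
\IE\Big[\int_{I_k}F_i^2\wedge1\ \Big|\ \cF_{k-}\Big]\ge\kappa
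\]
for all $k\ge1$ and all choices of $i,a,b,d,d',\gamma$ that satisfy}
\[
\text{(E1)}\quad\|(d,d')\|\ge1\qquad\text{or}\qquad\text{(E2)}\quad i\in\mathcal I_\beta\text{ and }\|b\|\ge1 .
\]
We use regular conditional distributions, so $\cF_{k-}$-measurable coefficients may be inserted. From now on $\tau$ is fixed below a positive threshold that depends only on $p,K,a_0,\kappa$.

\subsection{Second Stage: Networks of Any Size}\label{sec:second}

\begin{theorem}\label{thm:second}
Suppose that (A), (P) and (E) hold. Then $\tilde J$ and $\tilde J^{-1}$ are $O_P(1)$, and
\[
\|\tilde\theta-\theta^*\|=O_P\big((nT)^{-1/2}+\epsilon_n^2\ell\big).
\]
If $\sqrt{nT}\,\epsilon_n^2\ell\to0$, then $\sqrt{nT/\tau}\,\tilde J(\tilde\theta-\theta^*)\overset d\to\mathcal N(0,I_{p+1})$.
\end{theorem}

In the same notation, \eqref{eq:old} reads $n\sqrt{nT}\,\epsilon_n^2\ell^2\to0$.

\subsection{Third Stage: Reaching the Threshold}\label{sec:third}

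The following is our main result.

\begin{theorem}\label{thm:main}
Suppose that (A), (P) and (E) hold, and that $T\ell\epsilon_n^3\to0$.
\begin{enumerate}
\item[(i)] Let all in-degrees be at most $s$, where $1\le s\le\log T$, and use Version A. If $ns=O(T)$, then $\|\hat\theta-\theta^*\|=O_P((nT)^{-1/2})$. If $ns/T\to0$, then
\begin{equation}\label{eq:clt}
\sqrt{nT/\tau}\,\hat J(\hat\theta-\theta^*)\overset d\to\mathcal N(0,I_{p+1}).
\end{equation}
\item[(ii)] If $n\log T/T\to0$, then \eqref{eq:clt} holds for Version B.
\end{enumerate}
In all these cases $\hat J$ and $\hat J^{-1}$ are $O_P(1)$.
\end{theorem}

The matrix $\hat J$ is observed, so \eqref{eq:clt} yields confidence regions. For the Lasso pilot and $n=O(T)$, the condition $T\ell\epsilon_n^3\to0$ holds whenever $s_n\le T^{1/7}$.

\subsection{Lower Bound}\label{sec:lower}

Take $p=1$, $\nu_0(x;\beta)=e^{\beta x}$, $g(u;\gamma)=e^{-\gamma u}\Ind(u\le1)$ and $\Theta=[1/2,2]^2$. For a parameter point $\vartheta^\circ$, let $\mathcal P(\vartheta^\circ,\kappa)$ be the class of models for $(N,X)$ such that
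\begin{itemize}
\item (A) holds with $K=3$ and $a_0=1/2$, and (E) holds with $\kappa$;
\item all in-degrees are at most one;
\item $(C^*,\alpha^*,\theta^*)$ is within $T^{-1/2}$ of $\vartheta^\circ$, in the distance used in \eqref{eq:pilot}.
\end{itemize}

\begin{theorem}\label{thm:lower}
There are constants $c,\kappa>0$ and points $\vartheta_n^\circ$ such that, for all large $n,T$ and every estimator $\hat\beta$,
\[
\sup_{\IP\in\mathcal P(\vartheta_n^\circ,\kappa)}\IP\Big(|\hat\beta-\beta^*|\ge c\Big(\frac1{\sqrt{nT}}+\frac1T\Big)\Big)\ge\frac13 .
\]
\end{theorem}

On this class $\vartheta_n^\circ$ is itself a pilot, with a better rate than the Lasso guarantee. The obstruction is therefore not caused by the first stage.

\begin{corollary}\label{cor}
An estimator that is $\sqrt{nT}$-consistent for $\theta^*$ uniformly over $\mathcal P(\vartheta_n^\circ,\kappa)$ exists if and only if $n=O(T)$. For $n\ge T$ the minimax rate lies between $1/T$ and $\ell^3/T$.
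\end{corollary}

\subsection{Discussion of the Assumptions}

Assumption (A) consists of stability and smoothness conditions like those of FMP, together with lower bounds on the baselines. Assumption (E) says that each block brings some fresh randomness. The block length is arbitrary, since time can be rescaled. Neither stationarity nor mixing is required.

\begin{proposition}\label{prop:E}
Let (A) hold, and let the column sums of $C^*$ be bounded. Let $g(\cdot;\gamma)$ and $\dot g(\cdot;\gamma)$ be linearly independent in $L^2[0,1/2]$ for each $\gamma$. Suppose that $X_j$ equals an $\cF_k$-measurable value $X_{j,k}$ on $I_k$. Suppose that, for some $c>0$, at least $cn$ actors have $\|C_{i\cdot}^*\|\ge c$, and at least $cn$ actors satisfy
\begin{equation}\label{eq:fresh}
\IP\Big(\Big|b^\top\dot\nu_0(X_{i,k};\beta^*)-c_0-\sum_jc_j\nu_0(X_{j,k};\beta^*)\Big|\ge c\ \Big|\ \cF_{k-}\Big)\ge c
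\end{equation}
for all $k$, all unit vectors $b$ and all real $c_0,\dots,c_n$. Then (E) holds.

In particular, let $\nu_0(x;\beta)=e^{\beta^\top x}$ with $\beta^*$ fixed. Let $X_{j,k}=(U_k,V_{j,k})$ consist of a common driver and a private part, either of which may be absent. Then \eqref{eq:fresh} holds if the law of $X_{i,k}$, given $\cF_{k-}$ and $(V_{j,k})_{j\ne i}$, dominates a fixed multiple of Lebesgue measure on some ball of fixed radius.
\end{proposition}

This covers an arbitrary bounded trend plus fresh noise, and it allows the covariates to react to earlier events. It does not cover covariates that vary only on time scales growing with $T$.

\section{Conclusion}\label{sec:con}

For bounded in-degree, the global parameters can be estimated at the rate $(nT)^{-1/2}$ exactly when $n=O(T)$. So the cubic condition \eqref{eq:old} can be relaxed to a linear one, and no further.

Some questions remain open. For $n\gg T$ the two bounds differ by logarithmic factors, and for growing degrees the threshold is located only up to a factor $\log T$. We do not claim that the asymptotic variance is efficient. Finally, the lower bound uses covariates that depend on past events, as the model permits. More may be possible for particular exogenous designs.

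\appendix
\bigskip
\noindent\textbf{Appendix.} Appendix \ref{app:A} gives moment bounds. Appendix \ref{app:B} proves the theorems. Appendix \ref{app:C} verifies (E), both for Proposition \ref{prop:E} and for the models in the lower bound.

\section{Useful results about Hawkes processes}\label{app:A}

\begin{lemma}\label{lem:mom}
Under (A) there are constants $r,K_1>0$ with $\IE e^{rN_j(U)}\le e^{K_1|U|}$ for all $j$ and all Borel sets $U\subset[0,T]$. Put $\bar N_j(t):=1+N_j([t-K,t))$. On an event $\Omega$ of probability at least $1-1/(nT)$,
\[
\max_j\sup_t\bar N_j(t)\lesssim\ell,\qquad\max_j\int_0^T\bar N_j^8\lesssim T .
\]
\end{lemma}

\begin{proof}
For non-negative deterministic $f=(f_1,\dots,f_n)$ put
\[
(\mathcal Af)_j(u):=\sum_iC^*_{ij}\int_u^Tg(t-u;\gamma^*)f_i(t)\,dt .
\]
Then $\sum_j\|(\mathcal Af)_j\|_{L^q}\le a_0\sum_i\|f_i\|_{L^q}$ for $q=1,\infty$. Choose $a>1$ with $aa_0<1$, and $r_0>0$ with $e^x-1\le ax$ on $[0,r_0]$. Let $r:=(1-aa_0)r_0$, and let $f^0$ equal $r\Ind_U$ in coordinate $j$ and zero elsewhere.

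The function $f:=\sum_{k\ge0}(a\mathcal A)^kf^0$ is bounded by $r_0$. It satisfies $f=f^0+a\mathcal Af$ and $\sum_i\int f_i\le r_0|U|$. Hence
\[
\sum_i\int f_i\,dN_i-\sum_i\int(e^{f_i}-1)\lambda_i\ \ge\ rN_j(U)-aK^2r_0|U| .
\]
The exponential of the left side is the terminal value of a supermartingale started at one. This proves the first claim.

By a union bound, with probability at least $1-nTe^{-2\ell}$, all $j$, all $m$ and all unions $U$ of $m$ blocks satisfy $rN_j(U)\le K_1m+m\log(eT/m)+2\ell$. The $m$-th largest block count of $N_j$ is then $\lesssim\log(eT/m)+\ell/m$. The sum of the eighth powers is $\lesssim T+\ell^8\lesssim T$.
\end{proof}

In particular $\IE\int_0^T\lambda_i\lesssim T$. On $\Omega$, each of $Z_j,\dot Z_j,\ddot Z_j,y_{il},\lambda_i$ has an envelope, uniform in $\theta$, whose eighth power has integral $\lesssim T$. Pathwise bounds in Appendices \ref{app:B1} and \ref{app:B2} are understood to hold on $\Omega$, for large $n$ and $T$.

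\section{Proofs}\label{app:B}

\subsection{Proofs of Section \ref{sec:second}}\label{app:B1}

Put $\delta_{i0}:=\alpha_i^*-\check\alpha_i$, $\delta_{ij}:=C_{ij}^*-\check C_{ij}$ and $\Delta_i:=\sum_{j=0}^n|\delta_{ij}|$. Taylor's formula at the current estimate $\theta$ gives
\begin{equation}\label{eq:taylor}
dR_i=dM_i+\Big(y_i^\top(\theta^*-\theta)+\delta_{i0}\nu_i+\sum_{j\ge1}\delta_{ij}Z_j+\varrho_i\Big)dt,
\end{equation}
where $\int|\varrho_i|\lesssim T\|\theta-\theta^*\|(\|\theta-\theta^*\|+\Delta_i)$. If $J$ is invertible, then
\begin{equation}\label{eq:expand}
nTJ(\theta^+-\theta^*)=\sum_i\int H_i\,dM_i+\sum_i\Big(\delta_{i0}\int H_i\nu_i+\sum_{j\ge1}\delta_{ij}\int H_iZ_j\Big)+\sum_i\int H_i\varrho_i .
\end{equation}
We call the three sums the noise, the bias and the remainder.

For a run, write $\Phi(t):=\sum_r\phi_r(B_r(t))$. From \eqref{eq:run} we have $|H|\le1/6$, $|H|\sqrt Q\le1/6$ and $He\ge3H^2$.

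\begin{lemma}\label{lem:pot}
No run reaches a barrier. For an integer $k$ and a time $t\ge k$ in the window,
\[
\Phi(t)+\frac12\int_k^tHe\le\Phi(k)+\int_k^tHy .
\]
\end{lemma}

\begin{proof}
By induction it suffices to treat $t\in I_k$. Let $b_r:=B_r(k)$ and $h_r:=B_r(t)-b_r$. We claim that $\phi_r''\le3\phi_r''(b_r)$ between $b_r$ and $b_r+h_r$.

This is trivial for quadratic potentials. For exponential ones it follows from $|h_r|\lesssim\ell$. For a barrier,
\[
\phi''(b)=\rho\big((\rho-b)^{-3}+(\rho+b)^{-3}\big)\ge(\rho-|b|)^{-2}.
\]
Since $\sqrt{\phi_r''(b_r)}\,|h_r|\le\int_k^t|H|\sqrt Q\le1/6$, we get $|h_r|\le(\rho-|b_r|)/6$. So the barrier is not reached, and $\phi_r''$ grows by at most $(6/5)^3$.

Put $\chi:=1/(3(1+e^2+Q))$. The Cauchy--Schwarz inequality gives
\[
\sum_r\phi_r''(b_r)h_r^2\le\int_k^t\chi e^2\int_k^t\chi Q\le\frac13\int_k^tHe .
\]
Also $\sum_r\phi_r'(b_r)h_r=\int_k^tH(y-e)$. Taylor's formula finishes the proof.
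\end{proof}

For score and screening runs it follows that $\Phi\le\int|y|\lesssim T$. Hence
\begin{equation}\label{eq:imb}
|B_r|\lesssim\sqrt{T/\eta},\quad|\phi_r'(B_r)|\lesssim\sqrt{\eta T}\quad\text{(quadratic)},\qquad |B_r|\lesssim\ell^2\sqrt T\quad\text{(exponential)}.
\end{equation}
On $W_2$ all imbalances are therefore $\lesssim T\epsilon_n\ell$. The next three lemmas show that the weights nevertheless stay correlated with their targets.

\begin{lemma}\label{lem:ball}
Consider $O(n^2)$ processes $f$. On each block $I_k$ of a window, let $f$ have the form \eqref{eq:F} with $\beta$ in place of $\beta^*$, where $\beta$, $\gamma$ and the coefficients $a_k,b_k,d_k,d_k'$ are $\cF_{k-}$-measurable. For each $f$, let $\mathcal K$ be a set of indices $k\ge1$ at which (E1) or (E2) holds, with $\{k\in\mathcal K\}\in\cF_{k-}$. Then w.h.p., for all these $f$,
\[
\sum_{k\in\mathcal K}\int_{I_k}f^2\wedge1\ \ge\ \kappa|\mathcal K|-T^{2/3}-2KT\|\beta-\beta^*\|\max_k(|a_k|+\|b_k\|).
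\]
\end{lemma}

\begin{proof}
The map $x\mapsto x^2\wedge1$ is $2$-Lipschitz, so the last term pays for replacing $\beta$ by $\beta^*$. The $k$-th summand lies in $[0,1]$ and is $\cF_{(k+1)-}$-measurable. By Azuma's inequality, the sum falls short of the sum of its conditional means by $T^{2/3}$ with probability at most $\exp(-T^{1/3}/2)$. Now use (E) and a union bound.
\end{proof}

In every run, $e$ has the form considered in Lemma \ref{lem:ball}. Let $d_k$ be its coefficient vector for $Z$, and put $D(t):=(1+\|d_k\|^2)^{1/2}$ on $I_k$.

\begin{lemma}\label{lem:prog}
Consider a score run, a screening run or, for $n=O(T)$, a run $G_i$, without stopping. If $\int(e/D)^2\wedge1\gtrsim T$, then $\int Hy\gtrsim T$.
\end{lemma}

\begin{proof}
We first show that $Q\le4\|d_k\|^2+\Xi$ on $I_k$, for a process $\Xi\ge0$ with $\int\Xi\lesssim T$. Quadratic potentials can be absorbed in $\Xi$, as their gains are at most one. Exponential potentials contribute at most $(T+\Phi(k))(T\ell^2)^{-1}\max_jZ_j^2\lesssim1$.

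For a barrier put $z:=(1-b^2/\rho^2)^{-1}$. Then $\phi'=2bz^2/\rho^2$ and $\phi''\le8z^3/\rho^2$. Distinguishing whether $b^2\le\rho^2/2$ gives $z^4\le16+\rho^2\phi'^2/2$. Since $z^3Z_j^2\le z^4+Z_j^8$,
\[
\phi''Z_j^2\le4\phi'^2+8\rho^{-2}(16+Z_j^8).
\]
In both versions $\sum_j\rho_{ij}^{-2}=1$, so the claim follows from Lemma \ref{lem:mom}.

Where $\Xi\le R$, we have $3He\ge\big((e/D)^2\wedge1\big)/(5+R)$. The set $\{\Xi>R\}$ has measure $\lesssim T/R$. A large constant $R$ therefore gives $\int He\gtrsim T$. Finally, $\int Hy\ge\frac12\int He$ by Lemma \ref{lem:pot}.
\end{proof}

\begin{lemma}\label{lem:score}
Consider the score weights on $W_2$ or $W_3$, and suppose that $\sqrt{\eta T}\|\theta-\theta^*\|=o_P(1)$. Then w.h.p.\ the diagonal entries of their matrix $J$ lie between positive constants, and the other entries are $o(1)$. Moreover,
\[
(\tau nT)^{-1/2}\sum_i\int H_i\,dM_i\overset d\to\mathcal N(0,I_{p+1}).
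\]
On $W_2$ we also have $\min_{i,j}\int H^{(ij)}Z_j\gtrsim T$ w.h.p.
\end{lemma}

\begin{proof}
Note that $\eta T\to\infty$. Fix $l$. Call $i$ informative if it is not discarded, if $\Delta_i\le\kappa/(2K)$, and if it lies in $\mathcal I_\beta$ (for $l\le p$) or in $\mathcal I_\gamma$ (for $l=p+1$). If $\tau\le\kappa/4$, then by (P) there are w.h.p.\ at least $\kappa n/2$ informative actors.

In their runs the target forces $\|b_k\|\ge\check\alpha_i\ge\kappa/(2K)$ or $\|d_k'\|=\|\check C_{i\cdot}\|\ge\kappa/(2K)$, respectively. In a screening run it forces $\|d_k\|\ge1$. Let $\sigma:=\kappa/(4K)$. If $\|d_k\|\ge1$, then $\|d_k\|\ge\sigma D$. Otherwise $\sigma D\le\kappa/(2K)$. So $e/(\sigma D)$ satisfies (E1) or (E2) on every block.

By \eqref{eq:imb}, $|a_k|+\|b_k\|\lesssim\sqrt{\eta T}$. Lemmas \ref{lem:ball} and \ref{lem:prog} now show that w.h.p.\ $\int Hy\gtrsim T$ for all these runs, if they are not stopped. This proves the last claim.

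By Cauchy--Schwarz and $\lambda_i\ge K^{-2}$, the unstopped score runs have $\sum_i\int H_{il}^2\lambda_i\gtrsim nT$ w.h.p. The constant does not depend on $\tau$. With or without stopping, $\sum_i\int H_{il}^2\,dM_i=O_P(\sqrt{nT})$. So for small $\tau$ the stopping level is reached w.h.p., and the stopped weights satisfy
\begin{equation}\label{eq:qv}
\sum_i\int H_{il}^2\lambda_i=\tau nT+O_P(\sqrt{nT}).
\end{equation}
As $\int\lambda_i^2\lesssim T$ and $H_{il}^4\le H_{il}^2$, Cauchy--Schwarz turns \eqref{eq:qv} into $\sum_i\int H_{il}^2\gtrsim nT$. Lemma \ref{lem:pot} and $He\ge3H^2$ then give $J_{ll}\gtrsim1$. Clearly $J_{ll}\lesssim1$. The other entries are $\lesssim(\eta T)^{-1/2}$ by \eqref{eq:imb}.

We use Rebolledo's theorem \citep[Theorem II.5.1]{ABGK} in the following form. Square-integrable martingales whose jumps are bounded by a null sequence, and whose terminal predictable covariation tends in probability to $I_{p+1}$, have terminal values converging to $\mathcal N(0,I_{p+1})$. It applies by \eqref{eq:qv}, because different components live on disjoint time intervals.
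\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
In Stage 2 we have $\sqrt{\eta T}\|\check\theta-\theta^*\|=O_P(1/\ell)$, so Lemma \ref{lem:score} applies. By \eqref{eq:imb}, the bias in \eqref{eq:expand} is $\lesssim T\epsilon_n\ell\sum_i\Delta_i=O_P(nT\epsilon_n^2\ell)$. The remainder is $O_P(nT\epsilon_n^2)$.
\end{proof}

\subsection{Proofs of Section \ref{sec:third}}\label{app:B2}

Here $n=O(T)$. The assumption $T\ell\epsilon_n^3\to0$ and the bound $\epsilon_n\ge T^{-1/2}$ give $\sqrt T\epsilon_n^2\ell\to0$. By Theorem \ref{thm:second}, the input $\theta$ of Stage 3 satisfies
\begin{equation}\label{eq:input}
\sqrt T\|\theta-\theta^*\|=o_P(1),\qquad\sqrt{nT}\,\|\theta-\theta^*\|(\|\theta-\theta^*\|+\epsilon_n)=o_P(1).
\end{equation}
So Lemma \ref{lem:score} applies on $W_3$. For bounded weights, the remainder in \eqref{eq:expand} is $o_P(\sqrt{nT})$. It remains to control the bias and the contributions of $W_4$ to the noise and to $\hat J$.

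The baseline $\nu_i$ may be almost collinear with an average of the $Z_j$. The factor $\sqrt n$ used on $W_4$ compensates for this.

\begin{lemma}\label{lem:int}
Consider $O(n)$ processes on $W_4$ of the form $f=a_k\sqrt n\,\nu_i+d_k^\top Z+u_k^\top y_i$ on $I_k$. Let the coefficients be $\cF_{k-}$-measurable, with $a_k^2+\|d_k\|^2=1$. Then w.h.p.\ each of them with $\max_k\|u_k\|\le2n^{1/4}$ satisfies $\int f^2\wedge1\gtrsim T$.
\end{lemma}

\begin{proof}
Fix a small $\sigma\in(0,1/2)$. Apply Lemma \ref{lem:ball} to $f/\sigma$, with $\mathcal K=\{k:\|d_k\|\ge\sigma\}$. Its error terms are $o_P(T)$ by \eqref{eq:input}. On the other blocks,
\[
|f|\ge\frac{\sqrt n}{2K}-\sigma\|Z\|-2n^{1/4}\|y_i\| .
\]
Since $\int\|Z\|^2\lesssim nT$ and $\int\|y_i\|^2\lesssim T$, the right side is at least one outside a set of measure $\lesssim T(\sigma^2+n^{-1/2})$. Thus $\int(f/\sigma)^2\wedge1\ge\kappa T/4-O(\sigma^2T)-o_P(T)$, which suffices for small $\sigma$.
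\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
\underline{Screening.} Put $\zeta_{ij}:=T^{-1/2}\int H^{(ij)}dM_i$. By \eqref{eq:taylor}, \eqref{eq:imb} and Lemma \ref{lem:score}, w.h.p.\ for all $i,j$,
\[
\sqrt T|\tilde\delta_{ij}-\delta_{ij}|\lesssim|\zeta_{ij}|+\omega_i,\qquad\omega_i:=\sqrt T\epsilon_n\ell\,(\Delta_i+\|\check\theta-\theta^*\|).
\]
Here $n^{-1}\sum_i\omega_i=o_P(1)$ and $\IE\zeta_{ij}^2\lesssim1$. Moreover,
\[
\sqrt{v_i}\lesssim\sqrt n\,(1+\omega_i)+\sqrt T\Delta_i+\|\zeta_{i\cdot}\| .
\]
So the average of the $\sqrt{v_i}$ is $O_P(\sqrt n+\sqrt T\epsilon_n)$. Their maximum over the retained actors is at most $1/\tau$ times this average.

The set $\mathcal S_i:=\{j\ge1:\delta_{ij}\ne0\}$ has at most $2s$ elements and is determined before $W_2$. Therefore
\[
\IE\sum_{j\in\mathcal S_i}\zeta_{ij}^2\le\frac{2s}{T}\,\IE\int\lambda_i\lesssim s .
\]
By the definition of $v_{ij}$, we have $\sqrt T|\delta_{ij}|\le\sqrt{v_{ij}}\,(1+\sqrt T|\tilde\delta_{ij}-\delta_{ij}|)$. With $i$ ranging over the retained actors, this gives
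\begin{equation}\label{eq:screen}
\sum_{i,j}|\delta_{ij}|\rho_{ij}\lesssim\max_i\sqrt{v_i/T}\ \sum_i\sum_{j\in\mathcal S_i}(1+|\zeta_{ij}|+\omega_i)=O_P\big(ns(\sqrt{n/T}+\epsilon_n)\big).
\end{equation}

\underline{The runs $G_i$ stop.} Until $G_i$ stops, Lemma \ref{lem:pot} gives $\Phi\le\tau T\le T$. So the coefficient vector of $y_i$ in $e$ has norm at most $\sqrt2\,n^{1/4}$, and $\|\int G_iy_i\|\le\sqrt2\,Tn^{-1/4}$.

If $G_i$ never stopped, Lemma \ref{lem:int} with $f=e/D$ and Lemma \ref{lem:prog} would give $\sqrt n\int G_i\nu_i\gtrsim T$, with a constant free of $\tau$. For small $\tau$ this is a contradiction. So w.h.p.\ all $G_i$ stop, and then $\int H_i\nu_i=0$ for every $i$.

\underline{Conclusion.} By \eqref{eq:imb}, the vector multiplying $G_i$ has norm $\lesssim\sqrt{n/T}\lesssim1$. Hence the weights are bounded, $W_4$ changes $\hat J$ by $O(n^{-1/4})$, and $\|\int H_iZ_j\|\lesssim\rho_{ij}$.

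The noise from $W_4$ has predictable variation $\lesssim n^2$. By Lenglart's inequality it is $O_P(n)$. The bias is bounded by \eqref{eq:screen}. Since $s\epsilon_n\le\ell\epsilon_n\to0$, the expansion \eqref{eq:expand} becomes
\[
\sqrt{nT}\,\hat J(\hat\theta-\theta^*)=\frac1{\sqrt{nT}}\sum_i\int_{W_3}H_i\,dM_i+O_P\Big(\frac{ns}T+\sqrt{\frac nT}\Big)+o_P(1).
\]
All claims now follow from Lemma \ref{lem:score}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We have $n=o(m)$ and $m\log T=o(T)$. By \eqref{eq:imb} and the barriers, each run on $W_4$ starts with $\Phi\lesssim(nT+n^2)/m=o(T)$. Its target is zero, so Lemma \ref{lem:pot} gives $\int_{W_4}H_{il}^2=o(T)$, uniformly in $i$. By Cauchy--Schwarz and Lenglart's inequality, $W_4$ contributes $o(1)$ to $\hat J$ and $o_P(\sqrt{nT})$ to the noise.

It remains to bound the final imbalance. If $B(k)=0$ for some $k$, it stays zero. Otherwise, on $I_k$,
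\[
e=\sqrt{2\Phi(k)/m}\,f,\qquad f:=-x^\top B(k)/\|B(k)\| .
\]
Put $\xi_k:=\int_{I_k}(f^2\wedge1)\Ind(Q\le1)$. Since $\int Q\lesssim nT/m=o(T)$, Lemma \ref{lem:int} gives $\sum_k\xi_k\gtrsim T$ w.h.p., for all these runs.

Where $Q\le1$ we have $9He\ge e^2\wedge1$. So Lemma \ref{lem:pot} yields
\[
\Phi(k+1)\le\Phi(k)-\frac{\xi_k}{18}\Big(1\wedge\frac{\Phi(k)}m\Big).
\]
By concavity, $\Phi+m\log\Phi$ drops by at least $\xi_k/18$ on $I_k$. It starts below $o(T)$. Hence $\log\Phi(T)\le-cT/m$ for some $c>0$.

Since $T/(m\log T)\to\infty$, the integrals $\int H_i\nu_i$ and $\int H_iZ_j$ are smaller than any power of $1/T$. The bias is negligible, and Lemma \ref{lem:score} completes the proof.
\end{proof}

\subsection{Proofs of Section \ref{sec:lower}}\label{app:B3}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We give many actors a weak edge from a hidden source. Under one hypothesis, the same source also tilts the actor's covariate slightly. Under the other it does not, and $\beta$ is larger instead.

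Fix a small constant $\sigma>0$. Take $\gamma^*=1$, write $g=g(\cdot;1)$, and put
\[
w:=\sigma T^{-1/2},\qquad L:=\lfloor T^{1/5}\rfloor,\qquad\beta_1:=1,\qquad\beta_0:=1+2w^2 .
\]
Call a probability negligible if it is $O(\exp(-cT^{1/5}))$ for some $c>0$. It stays negligible after multiplication by $nT$.

\underline{Step 1: one source and one receiver.} The source $\Pi$ is a Poisson process of rate one. Put $\Pi_k:=\Pi(I_{k-1})$ and $Z_\Pi(t):=\int_0^{t-}g(t-r)\,d\Pi(r)$.

The receiver has a \emph{record}. It consists of a counting process $Y$ and of coins $S_k\in\{-1,0,1\}$, drawn at the times $k=1,\dots,T-1$. We set $S_0:=0$. Under hypothesis $h\in\{0,1\}$, the process $Y$ has intensity $\mu_h+wZ_\Pi$, where
\[
\mu_h(t):=3e^{\beta_hX(t)}-1\ge1 .
\]
Given the past, $S_k=z$ has probability
\[
\tfrac13\big(1+wz(\Pi_k\wedge L)\big)\quad\text{if }h=1,\qquad\tfrac13(1+wzq_k)\quad\text{if }h=0 .
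\]
Here $X(t)\in[-1/4,1/4]$ and $q_k\in[0,L]$ are functions of the record strictly before $t$ and $k$. They do not depend on $h$ and are defined next.

Let $\cL_t^h(\Pi)$ be the density, given $\Pi$, of the record before $t$, relative to uniform coins and a Poisson process of rate one. It equals
\[
\prod_{u\in Y,\,u<t}\big(\mu_h(u)+wZ_\Pi(u)\big)\,\exp\int_0^t(1-\mu_h-wZ_\Pi)
\]
times the product, over $1\le k<t$, of three times the coin probabilities. For a fixed record let $\IE_t^hf:=\IE[f(\Pi)\cL_t^h(\Pi)]/\IE\cL_t^h(\Pi)$ be the posterior mean.

Set $q_k:=\IE_k^1(\Pi_k\wedge L)$. Let $X(t)$ be the point $x\in[-1/4,1/4]$ that comes closest to solving
\begin{equation}\label{eq:match}
3(e^{\beta_0x}-e^{x})=w\big(\IE_t^1Z_\Pi(t)-\IE_t^0Z_\Pi(t)\big).
\end{equation}
It is unique, as the left side is increasing there. The posteriors involve $X$ only at the points of $Y$ before $t$, so this is a valid recursion.

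\underline{Step 2: the record alone is uninformative.} Call the record regular if $Y$ has at most $L$ points in each block. Suppose that this holds before $t\in I_k$. Mecke's formula \citep[Theorem 4.1]{LP} states that
\[
\IE\int f(r,\Pi)\,d\Pi(r)=\int\IE f(r,\Pi\cup\{r\})\,dr\qquad\text{for }f\ge0 .
\]
So the posterior mean measure of $\Pi$ has density $\IE_t^h[\cL_t^h(\Pi\cup\{r\})/\cL_t^h(\Pi)]$. An added point affects at most one coin and $2L$ points of $Y$. The ratio is therefore $1+O(wL)=1+o(1)$, and the density is at most $2$.

For positive $r\in(t-1,t)$, the ratio equals $A_1A_2A_3$, where
\begin{gather*}
A_1=1+\frac{hwS_k\Ind(r\le k,\ \Pi_k<L)}{1+wS_k(\Pi_k\wedge L)},\qquad
A_2=\prod_{u\in Y\cap(r,t)}\Big(1+\frac{wg(u-r)}{\mu_h(u)+wZ_\Pi(u)}\Big),\\
A_3=\exp\Big(-w\int_0^{t-r}g\Big).
\end{gather*}
Let $\bar A_2$ be $A_2$ with denominators $\mu_1(u)$. The density bound gives $\IE_t^h|A_2-\bar A_2|\lesssim w^2L=o(w)$. It also bounds the posterior probability of $\{\Pi_k\ge L\}$ by $2/L$, so
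\[
\IE_t^hA_1=1+hwS_k\Ind(r\le k)+o(w).
\]
The factor $\bar A_2A_3=1+o(1)$ depends neither on $h$ nor on $\Pi$. Hence, uniformly,
\[
\IE_t^1Z_\Pi(t)-\IE_t^0Z_\Pi(t)=wS_k\int_{t-k}^1e^{-u}\,du+o(w).
\]
The left side of \eqref{eq:match} is $6w^2(xe^x+o(1))$, and $xe^x$ covers $[-0.19,0.19]$. So \eqref{eq:match} is solved exactly, and
\begin{equation}\label{eq:X}
X(t)e^{X(t)}=\frac{S_k}6\int_{t-k}^1e^{-u}\,du+o(1).
\end{equation}

Thus $\mu_h(t)+w\IE_t^hZ_\Pi(t)$ does not depend on $h$. Call it $\bar\lambda(t)$. The marginal density $\IE\cL_t^h(\Pi)$ has logarithmic derivative $1-\bar\lambda$ between jumps. It is multiplied by $\bar\lambda(u)$ at a point $u$ of $Y$, and by $1+wS_kq_k$ at time $k$. So the two marginal densities agree on regular records.

Add an independent Poisson process of rate one to $Y$. Together with $\Pi$, this is a model with two actors that satisfies (A). By Lemma \ref{lem:mom}, irregular records have negligible probability. Hence the two marginal laws of the record are at negligible total variation distance.

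\underline{Step 3: the network.} Take $m:=\lfloor n/3\rfloor$ independent sources, with $\alpha_j^*=1$ and $X_j=0$. Take $m$ receivers, each assigned to one source. Given the sources, their records are drawn independently as in Step 1.

A receiver's counting process is its $Y$ plus an independent Poisson process of rate one. Its intensity is thus $3e^{\beta_hX_i}+wZ_j$, where $j$ is its source. The remaining actors are independent Hawkes processes with $\alpha_i^*=1$, $X_i=0$ and $C_{ii}^*=1/2$. The filtration is generated by all these processes and coins.

Draw the assignments independently and uniformly. We compare the resulting mixture with the law under which the records keep their marginal distribution but are independent of each other and of the sources.

First condition each source on $\sum_k\Pi_k^2\le3T$. By Hoeffding's inequality for the $(\Pi_k\wedge L)^2$, this changes both laws negligibly. Write $\cL:=\cL_T^h$, and let $\Pi,\Pi'$ be independent conditioned sources. In the rest of this step, integrals involving $\cL$, $\hat f$ or $\bar f$ are taken over records.

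Given the sources, the records are i.i.d.\ with density $\hat f:=m^{-1}\sum_j\cL(\Pi^{(j)})$, whose mean is $\bar f:=\IE\cL(\Pi)$. The Kullback--Leibler divergence between the two laws is at most
\[
m\,\IE\int\frac{(\hat f-\bar f)^2}{\bar f}=\int\frac{\IE\cL(\Pi)^2}{\bar f}-1\le\IE\int\frac{\cL(\Pi)^2}{\cL(\Pi')}-1,
\]
where the last step is Jensen's inequality.

Let $\lambda,\lambda'$ and $p_k,p_k'$ be the intensities and coin probabilities given $\Pi,\Pi'$. Consider the record with intensity $\lambda^2/\lambda'$ and coin probabilities proportional to $p_k^2/p_k'$. The last integrand is its density, multiplied by
\[
\exp\Big(\int_0^T\frac{(\lambda-\lambda')^2}{\lambda'}\Big)\prod_k\Big(1+\sum_z\frac{(p_k(z)-p_k'(z))^2}{p_k'(z)}\Big).
\]
As $\lambda'\ge1$ and $p_k'\ge1/6$, this factor is at most
\[
\exp\Big(w^2\int_0^T(Z_\Pi-Z_{\Pi'})^2+2w^2\sum_k(\Pi_k-\Pi_k')^2\Big)\le e^{36\sigma^2}.
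\]
By Pinsker's inequality and Step 2, the mixtures for $h=0$ and $h=1$ are at total variation distance $O(\sigma)+o(1)$. The same holds for the laws of $(N,X)$, which is computed from the sources, the records and the independent processes in the same way under both hypotheses.

\underline{Step 4: conclusion.} Under $h=0$, raise $\beta$ in the intensities by a further $\sigma(nT)^{-1/2}$, leaving the rules for $X$ and $q_k$ unchanged. The intensities are at least one and change by $O(\sigma(nT)^{-1/2})$. This costs a divergence $O(\sigma^2)$.

For small $\sigma$, the two mixtures are now at distance at most $1/5$, and their values of $\beta$ differ by $2\sigma^2/T+\sigma(nT)^{-1/2}$. Under one of them, any estimator errs by at least half this amount with probability at least $2/5$.

The assignments that give some source more than $\sqrt T$ receivers have negligible probability. All other assignments satisfy (E), as shown in Appendix \ref{app:C}, and they clearly satisfy (A). They belong to $\mathcal P(\vartheta_n^\circ,\kappa)$, where $\vartheta_n^\circ$ is obtained by deleting the weak edges and setting $\theta=(1,1)$.
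\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Use $\vartheta_n^\circ$ as the pilot, with $\epsilon_n=\ell/\sqrt T$. Theorems \ref{thm:second} and \ref{thm:main} hold along every sequence of models in the class, and hence uniformly. This gives the upper bounds. The lower bounds follow from Theorem \ref{thm:lower}, because $\sqrt{nT}/T$ is unbounded unless $n=O(T)$.
\end{proof}

\section{Discussion of the excitation condition}\label{app:C}

\begin{lemma}\label{lem:barren}
Let (A) hold, and let $g$ and $\dot g$ be linearly independent in $L^2[0,1/2]$ for each $\gamma$. Suppose that, given $\cF_k$, the process on $I_k$ can be realized as $N=N'+N''$. Here the $N_j'$ are independent Poisson processes with rates $\gtrsim1$, and $N'$ is independent of $(N'',X)$ on $I_k$. Then the inequality in (E) holds in case (E1), for some constant $\kappa>0$.
\end{lemma}

\begin{proof}
By scaling, assume $\|(d,d')\|=1$. Put $f_j:=d_jg+d_j'\dot g$ and $u:=1/(2K)$, so that $|uf_j|\le1$. By compactness of $\Theta$, we have $\sum_j\int_0^{1/2}f_j^2\gtrsim1$. For $t\in[k+1/2,k+1]$, the characteristic function of the Poisson part gives
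\[
\big|\IE[e^{\mathrm iuF_i(t)}\mid\cF_k]\big|\le\exp\Big(-c\sum_j\int_0^{1/2}(1-\cos uf_j)\Big)\le1-c'
\]
with constants $c,c'>0$. It remains to use $x^2\wedge1\ge(1-\cos ux)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
Given $\cF_k$, the baselines on $I_k$ are deterministic. So the process on $I_k$ has the cluster representation of \citet{HO}. Immigrants arrive at the baseline rates, and an event of $j$ at time $r$ independently has Poisson children in $i$ at rate $C^*_{ij}g(\cdot-r;\gamma^*)$.

Let $N'$ consist of the immigrants without children in $I_k$. Their rates are $\gtrsim1$, because the column sums are bounded. So Lemma \ref{lem:barren} settles (E1).

For (E2), assume $\|b\|=1$ and fix a small $\sigma>0$. If $\|(d,d')\|\ge\sigma$, use (E1) and scaling. Otherwise write $d^\top Z+d'^\top\dot Z=F^{\rm old}+F^{\rm new}$, where $F^{\rm new}$ comes from the immigrants in $I_k$ and their descendants.

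Given $\cF_{k-}$, the variable $F^{\rm old}(t)$ is independent of $(X_{j,k})_j$. Given $\cF_k$, the mean of $F^{\rm new}(t)$ is a linear combination of the $\nu_0(X_{j,k};\beta^*)$ with non-random coefficients. By \eqref{eq:fresh} and Chebyshev's inequality, it suffices to show that the conditional variance of $F^{\rm new}(t)$ is $\lesssim\sigma^2$.

The new events form a Hawkes process with mean intensities at most $K^2/(1-a_0)$. Let $M^{\rm new}$ be its martingale. Its centered intensity is $\mathcal R*dM^{\rm new}$, where $\mathcal R:=\sum_{r\ge1}(C^*)^rg(\cdot;\gamma^*)^{*r}$.

The operator norm of $C^*$ is bounded, since its row and column sums are. Also $g^{*r}\le K^r/(r-1)!$ on $[0,1]$. So $\mathcal R$ is bounded in operator norm on $[0,1]$. The centered $F^{\rm new}(t)$ therefore equals $\int_k^tf^\top dM^{\rm new}$, for a deterministic $f$ with $\|f\|\lesssim\sigma$. This gives the variance bound.

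For the example, condition also on $(V_{j,k})_{j\ne i}$. As a function of $x=(u,v)$, the expression in \eqref{eq:fresh} is $b^\top x\,e^{\beta^{*\top}x}$ minus an element of the span of $1$, $e^{\beta^{*\top}(u,0)}$ and $e^{\beta^{*\top}x}$. Translating the ball to the origin preserves this form and multiplies $b$ by a factor of at least $K^{-1}$.

By linear independence, the $L^2$-norm of this function on the ball is $\gtrsim1$. Its supremum is at most a constant times that norm, as it lies in a fixed finite-dimensional space. So its modulus is $\gtrsim1$ on a set of measure $\gtrsim1$.
\end{proof}

\begin{proof}[Proof of (E) for the models of Appendix \ref{app:B3}]
Let $\mathcal I_\gamma$ be the self-exciting actors, and let $\mathcal I_\beta$ be the receivers. Realize the term $wZ_\Pi$ through Poisson children of the source events. In Lemma \ref{lem:barren}, take for $N_j'$
\begin{itemize}
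\item the added Poisson process, if $j$ is a receiver;
\item the immigrants without children in $I_k$, otherwise.
\end{itemize}
A source has at most $\sqrt T$ receivers, so all these rates are at least $e^{-1}$. None of these events affects a record or another event during $I_k$, before the next coins are drawn. This settles (E1).

For (E2), suppose that before time $k$ all records are regular and all sources have at most $L$ points per block. This holds for all $k$ outside an event of negligible probability. Fix a receiver $i$ and $t\in(k,k+1/2]$.

Given $\cF_{k-}$, everything else on $I_k$ is generated without reference to the record of $i$. Condition on it. With probability at least $1/2$, the source of $i$ has $\Pi_{k+1}\le L$, so that $wZ_\Pi\le1$ on $I_k$. Then each of the three events $\{S_k=z,\ Y(I_k)=0\}$ has probability $\gtrsim1$. On these events,
\[
F_i(t)=(a+bx_z)e^{\beta^*x_z}+c_0,
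\]
where $x_z$ is the value of $X_i(t)$, and $c_0$ does not depend on $z$.

By \eqref{eq:X}, the three points $x_z$ are separated by a positive constant. The matrix with rows $(e^{-\beta^*x_z},1,x_z)$ is invertible by strict convexity, and its inverse is bounded by compactness. Hence $|F_i(t)|\gtrsim|b|$ on at least one of the three events. This proves (E2).
\end{proof}

\begin{thebibliography}{99}
\bibitem[Andersen et~al.(1993)]{ABGK} P.~K. Andersen, \O. Borgan, R.~D. Gill, and N. Keiding. \emph{Statistical Models Based on Counting Processes}. Springer, 1993.
\bibitem[Baars et~al.(2026)]{BLM} J.~R. Baars, R.~J.~A. Laeven, and M.~R.~H. Mandjes. Graphon Hawkes processes: sparse estimation and network recovery. arXiv:2610.16677, 2026.
\bibitem[Bansal and Spencer(2019)]{BS} N. Bansal and J.~H. Spencer. On-line balancing of random inputs. arXiv:1903.06898, 2019.
\bibitem[Bonhomme et~al.(2024)]{BJW} S. Bonhomme, K. Jochmans, and M. Weidner. A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304, 2024.
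\bibitem[Cai and Guo(2017)]{CG} T.~T. Cai and Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.}, 45:615--646, 2017.
\bibitem[Deshpande et~al.(2017)]{DMST} Y. Deshpande, L. Mackey, V. Syrgkanis, and M. Taddy. Accurate inference for adaptive linear models. arXiv:1712.06695, 2017.
\bibitem[Deshpande et~al.(2019)]{DJM} Y. Deshpande, A. Javanmard, and M. Mehrabi. Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. arXiv:1911.01040, 2019.
\bibitem[Fuchs-Kreiss et~al.(2025)]{FMP} A. Fuchs-Kreiss, E. Mammen, and W. Polonik. Common drivers in sparsely interacting Hawkes processes. arXiv:2504.03916, 2025.
\bibitem[Hansen et~al.(2015)]{HRR} N.~R. Hansen, P. Reynaud-Bouret, and V. Rivoirard. Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli}, 21:83--143, 2015.
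\bibitem[Hawkes and Oakes(1974)]{HO} A.~G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.}, 11:493--503, 1974.
\bibitem[Lai and Siegmund(1983)]{LS} T.~L. Lai and D. Siegmund. Fixed accuracy estimation of an autoregressive parameter. \emph{Ann. Statist.}, 11:478--485, 1983.
\bibitem[Last and Penrose(2017)]{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[Linkerh\"agner et~al.(2026)]{Link} J. Linkerh\"agner, M. Bortolasi, L. Baldassari, M.~V. de Hoop, and I. Dokmani\'c. On minimal observation time for recovering latent Hawkes networks. arXiv:2605.08400, 2026.
\bibitem[Robins et~al.(2009)]{Rob} J. Robins, E. Tchetgen Tchetgen, L. Li, and A. van der Vaart. Semiparametric minimax rates. \emph{Electron. J. Stat.}, 3:1305--1321, 2009.
\bibitem[Simchowitz et~al.(2018)]{Sim} M. Simchowitz, H. Mania, S. Tu, M.~I. Jordan, and B. Recht. Learning without mixing: towards a sharp analysis of linear system identification. arXiv:1802.08334, 2018.
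\bibitem[Strohmer and Vershynin(2009)]{SV} T. Strohmer and R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. \emph{J. Fourier Anal. Appl.}, 15:262--278, 2009.
\bibitem[van~de Geer et~al.(2014)]{vdG} S. van de Geer, P. B\"uhlmann, Y. Ritov, and R. Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.}, 42:1166--1202, 2014.
\bibitem[Wang et~al.(2024)]{WKS} X. Wang, M. Kolar, and A. Shojaie. Statistical inference for networks of high-dimensional point processes. \emph{J. Amer. Statist. Assoc.}, 2024. doi:10.1080/01621459.2024.2392907.
\bibitem[Wyner(1975)]{Wy} A.~D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory}, 21:163--179, 1975.
\bibitem[Zhang and Zhang(2014)]{ZZ} C.-H. Zhang and S.~S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B}, 76:217--242, 2014.
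\end{thebibliography}
\end{document}
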